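\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\wx}{\langle x\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Fast magnetic reconnection in weakly forced two-fluid plasmas in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study two-fluid magnetohydrodynamics in 2D as electron inertia and resistivity tend to zero at fixed ion sound radius. We construct smooth periodic solutions in which two magnetic islands merge. The time of merger, the reconnected flux and the bounds on the fields are independent of the inertia and of the resistivity. The induction equation holds exactly. The momentum equation carries a force whose size is an arbitrarily high prescribed power of the sum of these two parameters and the field strength. We prove that no force can produce such a merger, with the same bounds, if the ion sound radius also tends to zero.
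\end{abstract}
\maketitle

\section{Introduction}
Magnetic lines can break because of resistivity or because of the inertia of electrons. Both effects are minute in the solar corona, and yet flares rearrange large amounts of flux in a few dynamical times. Reconnection is called fast when its rate stays bounded below as these effects are removed. Simulations indicate that the Hall effect makes reconnection fast, at a rate insensitive to the mechanism that breaks the lines \cite{birn,cassak}. In this paper we prove that solutions with this behavior exist, in the presence of a very small mechanical force.

We use the two-fluid model of \cite{schep,cafaro}, with its physical parameters displayed and with resistivity added:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tF+\{\psi,F\}+\rho^2\{\phi,\omega\}+\eta J=0,\\
&\pa_t\omega+\{\psi,\omega\}+\{\phi,J\}=g,
\end{aligned}\right.
\qquad F=\phi+d^2J,\quad J=-\Delta\phi,\quad \omega=\Delta\psi .
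\end{equation}
The bracket is $\{f_1,f_2\}=\na^\perp f_1\cdot\na f_2$, with $\na^\perp=(-\pa_2,\pa_1)$. The magnetic field is $B=\na^\perp\phi$ and the ion velocity is $u=\na^\perp\psi$. The constant $d$ is the electron skin depth, $\eta$ is the resistivity, and $\rho$ is the ion sound radius, which measures the Hall effect. The function $g$ is the curl of a body force. For $d=0$ the system is reduced Hall MHD, and for $d=\rho=0$ it is MHD.

Constantin and Hu \cite{ch} studied the unforced system with $d=\rho=1$ and $\eta=0$. They proved global well-posedness and obtained changes in the topology of $F$, using solutions whose size is below the skin depth. The limit of zero resistivity at fixed skin depth was treated in Yudovich class in \cite{bcgh}. Instability of equilibria for $d=1$, $\rho=0$ was proved in \cite{choi}. For resistive MHD, examples of reconnection were given in \cite{ccl}, and enhanced dissipation was used in \cite{cl} to go below the resistive time scale in 3D. We know of no earlier rigorous example for \eqref{sys}, with finite energy and bounded fields, in which both the time and the reconnected flux are uniform as $d,\eta\to0$.

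Our main result, Theorem \ref{main}, provides one. We fix $\rho=1$, exponents $p<\infty$ and $M$, and a small field strength $\eps$. For all small $(d,\eta)\ne(0,0)$, in any proportion, we find a smooth periodic solution which has two islands of flux $\eps$ at time $0$ and one island at time $2$, up to a small relative error. The field is bounded by $C\eps$ in $W^{1,p}$, so flux does not pile up, and
\[
\|g\|_{L^p}\le C\,(d^2+\eta+\eps^2)^M .
\]
For fixed $\eps$ the force is therefore negligible compared to the Lorentz force, which has size $\eps^2$. If $\eps$ is a power of $d^2+\eta$, however small the exponent, the force can be made to vanish to any prescribed order. Theorem \ref{rigid} shows that the Hall effect is essential: if $\rho\to0$ as well, then solutions with such bounds reconnect no flux in the limit.

We do not remove the force in the periodic problem. The initial data are specially chosen, the merger is driven by the initial flow, and we prove nothing about its stability. Fast reconnection with $g=0$ and bounded energy is left open. In this respect the result is analogous to the forced examples of anomalous dissipation of Bru\`e and De Lellis \cite{bdl}. For $g=0$ we give an elementary example with infinite energy.

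The mechanism is as follows. When $d=\eta=0$ and $\rho=1$, the flux is carried by the stream function $\psi-\omega$. A vorticity which is merely H\"older continuous at a point can thus send magnetic lines through that point in finite time, while $u$ stays Lipschitz. We choose a quadrupolar vorticity which is a coordinate of a double cover of the plane, branched at the X-point. In the covering coordinates the merger of two islands is the translation of a single island over the branch point. The relation between the Hall quadrupole and the volume of flux tubes is known in physics \cite{uk}. We choose the cover to be very anisotropic. Then the Lorentz force, the inertia and the resistivity are all almost of degree zero at the X-point, and they can be treated by an expansion of high order.

The main theorem is stated in Section \ref{state}. Section \ref{lead} describes the merger at leading order, Section \ref{approx} constructs the corrections, and Section \ref{full} completes the proof. The obstructions to fast reconnection are in Section \ref{cons} and the unforced example is in Section \ref{example}.

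\section{Merger of magnetic islands in fixed time}\label{state}
We work on $\T^2=(\R/12\mathbb Z)^2$ and write $|x|$ for the distance to the origin. We measure reconnection by the flux which belongs to one island and is not shared with another.

\begin{defi}
The private flux of a continuous function $\phi$ on $\T^2$ is
\[
\cR(\phi)=\sup_{x,y}\Big(\min\{\phi(x),\phi(y)\}-\sup_\gamma\min_\gamma\phi\Big),
\]
where $\gamma$ ranges over the paths from $x$ to $y$.
\end{defi}

This is the length of the longest finite bar in the zero-dimensional persistence diagram of the superlevel sets \cite{ceh}. Directly from the definition,
\begin{equation}\label{Rprop}
\cR(\phi\circ X)=\cR(\phi),\qquad |\cR(\phi_1)-\cR(\phi_2)|\le2\|\phi_1-\phi_2\|_{L^\infty}
\end{equation}
for every homeomorphism $X$. Thus $\cR$ is constant when the magnetic lines are frozen in a flow, and a change of $\cR$ is a change of topology that small perturbations cannot undo.

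We fix a smooth even function $h$, supported in $[-1,1]$ and nonincreasing on $[0,\infty)$, with $h(0)=1$. We put
\[
m=d^2+\eta,\qquad \delta=m+\eps^2 .
\]

\begin{thm}\label{main}
Let $\rho=1$, $2<p<\infty$ and $M\in\mathbb N$. There exist constants $C,\delta_0>0$, a smooth function $\vp^{in}$ and a H\"older continuous function $\omega^{in}$ with the following property. Let $d,\eta\ge0$ and $\eps>0$ satisfy $m>0$ and $\delta\le\delta_0$. Then there is a smooth solution $(\phi,\psi,g)$ of \eqref{sys} on $\T^2\times[0,2]$ such that
\begin{equation}\label{data}
\|\eps^{-1}\phi(0)-\vp^{in}\|_{W^{2,p}}+\|\omega(0)-\omega^{in}\|_{L^p}\le C\delta,
\end{equation}
and, for all $t\in[0,2]$,
\begin{gather}
\|u(t)\|_{W^{1,\infty}}\le C,\qquad\|B(t)\|_{W^{1,p}}\le C\eps,\qquad \|g(t)\|_{L^p}\le C\delta^M,\label{bounds}\\
\big|\cR(\phi(t))-\eps\,(1-h(2-t))\big|\le C\eps\delta .\label{flux}
\end{gather}
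In particular $\cR(\phi(0))\ge\eps(1-C\delta)$ and $\cR(\phi(2))\le C\eps\delta$.
\end{thm}

The body force $\na^\perp\Delta^{-1}g$ is $O(\delta^M)$ in $W^{1,p}$, hence in $C^{1-2/p}$.

\begin{rem}
The first equation of \eqref{sys} is linear in $\phi$, and the proof gives $\|\{\phi,J\}\|_{L^p}\le C\eps^2$. Taking $\eps^2=m$ and dividing $\phi$ by $\eps$, we obtain fields of unit size whose private flux drops from $1+O(m)$ to $O(m)$. In this case $g$ is bounded in $L^p$ but is not small.
\end{rem}

\begin{rem}
In our solutions $\na\psi$ and $\na\omega$ vanish at the origin. So $\pa_t\phi=-d^2\pa_tJ-\eta J$ there, and $\phi(0,t)$ increases by $\eps(1+O(\delta))$. The lines are broken by inertia and resistivity, and $\sup_{x,t}|J|\ge\eps/(Cm)$ although $J$ is bounded in $L^p$.
\end{rem}

In Sections \ref{lead}--\ref{full} we take $\rho=1$ and $\phi=\eps\vp$. The system is then $\cI(\psi,\vp)=0$, $\cV(\psi,\vp)=g$, where
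\begin{equation}\label{ops}
\begin{aligned}
\cI(\psi,\vp)&=\pa_t\vp+\{\psi-\Delta\psi,\vp\}-\cN_\psi\vp,\\
\cN_\psi\vp&=d^2\big(\pa_t\Delta\vp+\{\psi,\Delta\vp\}\big)+\eta\Delta\vp,\\
\cV(\psi,\vp)&=\pa_t\Delta\psi+\{\psi,\Delta\psi\}-\eps^2\{\vp,\Delta\vp\}.
\end{aligned}
\end{equation}
We call a function even, or odd, if it is so in each of the variables $x_1,x_2$. The bracket of two functions of the same parity is odd, and that of two functions of opposite parity is even. We use the time interval $I=[-1,4]$.

\section{Merger for the leading order system}\label{lead}
In this section $d=\eta=\eps=0$.

\subsection{A double cover}
Let $0<\lambda\le\frac12$ and $\mu=2-\lambda$. We define $\beta(\vartheta)$ by
\[
\beta+\tfrac{1-\lambda}2\sin2\beta=2\vartheta .
\]
The function $\beta$ is smooth, increasing and odd, and $\beta(\vartheta+\pi)=\beta(\vartheta)+2\pi$. In polar coordinates $(r,\vartheta)$ we set
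\begin{equation}\label{cover}
w=(w_1,w_2)=\big(r^\mu\cos\beta(\vartheta),\ r^\lambda\sin\beta(\vartheta)\big).
\end{equation}
Then $w_1$ is even, $w_2$ is odd, and
\begin{equation}\label{jac}
\{w_1,w_2\}=(\mu\cos^2\beta+\lambda\sin^2\beta)\beta'=(1+(1-\lambda)\cos2\beta)\beta'=2 .
\end{equation}
The map $w$ is continuous on $\R^2$, and it is a smooth double cover of $\R^2\setminus\{0\}$ with fibers $\{x,-x\}$. The preimage of the rectangle $|w_1|\le6$, $|w_2|\le\frac12$ lies in $\{r<5\}$. Indeed, on this preimage $r<1$ if $\sin^2\beta\ge\frac12$, and $r^\mu\le6\sqrt2$ otherwise.

\subsection{The flow}
Let $\Theta$ be a smooth radial function, equal to $1$ for $r\le5$ and to $0$ for $r\ge\frac{11}2$. We take
\[
\omega^{in}=\tfrac12\Theta w_2\in C^\lambda(\T^2).
\]
By the classical H\"older theory (see \cite{mb}), the Euler equation $\pa_t\omega_0+\{\psi_0,\omega_0\}=0$, $\omega_0=\Delta\psi_0$, has a unique solution with $\omega_0(0)=\omega^{in}$ and $\psi_0\in L^\infty(I;C^{2,\lambda})$ of mean zero. By uniqueness it is odd. Its flow $X_t$ is bi-Lipschitz, preserves area, commutes with the reflections and fixes the origin.

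\begin{lemma}\label{euler}
The functions $\psi_0$, $X_t$ and $X_t^{-1}$ are smooth away from $x=0$. For all $i,n\ge0$, near the origin,
\[
|\pa_t^i\na^n\omega_0|\le C|x|^{\lambda-n},\qquad|\pa_t^i\na^n\psi_0|\le C|x|^{2-n},\qquad|\pa_t^i\na^nX_t^{\pm1}|\le C|x|^{1-n}.
\]
\end{lemma}

\begin{proof}
We write $f\in\cC^n_a$ if $f$ is $C^{n,1/2}$ away from the origin and $r^{-a}f(r\,\cdot)$ is bounded in $C^{n,1/2}(\{\frac12\le|x|\le2\})$, uniformly in small $r$ and in time. Since $X_t$ is bi-Lipschitz, $\omega_0=\omega^{in}\circ X_t^{-1}\in\cC^0_\lambda$. Since $\psi_0$ is odd and $C^2$, we have $|\psi_0|\le C|x|^2$.

Suppose that $\omega_0\in\cC^n_\lambda$. Interior Schauder estimates give $\psi_0\in\cC^{n+2}_2$. Trajectories remain at comparable distance from the origin, so differentiating the equation of the flow gives $X_t^{\pm1}\in\cC^{n+1}_1$. Hence $\omega_0\in\cC^{n+1}_\lambda$. This proves the bounds for $i=0$.

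Next, $\pa_t\omega_0=-\{\psi_0,\omega_0\}$ belongs to every $\cC^n_\lambda$, and thus to $C^\lambda(\T^2)$. So $\pa_t\psi_0$ is odd and $C^2$, and it belongs to every $\cC^n_2$. We continue by induction on $i$.
\end{proof}

\subsection{The magnetic field}
We set $W=w\circ X_t^{-1}$ and $\chi_0=\psi_0-\omega_0$. For $0\le s\le\frac14$ we consider the moving region
\[
\Sigma_s=\big\{(x,t):\ t\in I,\ |W_1+2-t|\le1+s,\ |W_2|\le\tfrac18+s\big\}.
\]
On it $\omega_0=\frac12W_2$, $\{W_1,W_2\}=2$ and $\pa_tW+\{\psi_0,W\}=0$. Even functions and odd functions on $\Sigma_s$ are functions of $(W,t)$. In Sections \ref{lead} and \ref{approx} we write $\pa_1,\pa_2$ for the derivatives in $W_1,W_2$. In these coordinates
\begin{equation}\label{transl}
\pa_t+\{\chi_0,\cdot\}\quad\text{becomes}\quad\pa_t+\pa_1 .
\end{equation}
Let $\tilde h$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and supported in $[-\frac18,\frac18]$. We define
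\[
\vp_0=h(W_1+2-t)\,\tilde h(W_2),\qquad\vp^{in}=\vp_0(0).
\]
The function $\vp_0$ is supported in $\Sigma_0$ and is transported by $\chi_0$, by \eqref{transl}. The datum $\vp^{in}$ is smooth, because it vanishes near the origin. It consists of two islands with disjoint supports.

\begin{lemma}\label{merge}
For $0\le t\le2$ we have $\cR(\vp_0(t))=1-h(2-t)$.
\end{lemma}

\begin{proof}
By \eqref{Rprop} we may consider $\Phi\circ w$, where $\Phi(w)=h(w_1+2-t)\tilde h(w_2)\ge0$. The function $\Phi$ equals $1$ at $z=(t-2,0)$ and is nondecreasing along each segment that ends at $z$. Lifting these segments, we join every point of the support to a preimage of $z$ without lowering the function. The two preimages of $z$ are joined through the origin by a path on which $\Phi\circ w\ge h(2-t)$. Therefore $\cR\le1-h(2-t)$.

Conversely, let $t<2$. The set $\{\Phi>h(2-t)\}$ lies in $\{w_1<0\}$. The preimage of this half plane consists of two disjoint open sectors, and each contains one preimage of $z$. Any path between these two points meets a point where $\Phi\circ w\le h(2-t)$.
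\end{proof}

\section{Approximate solutions}\label{approx}
Each correction costs some derivatives and a small power of $|x|$. Both costs are affordable if $\lambda$ is small, and the following notation keeps track of them. The functions below depend on $\lambda$. They may also depend on $d,\eta,\eps$, with $\delta$ below a threshold determined by $\lambda$.

\begin{defi}\label{class}
We write $f\in S^a$ if for each $k\in\mathbb N$ and $\sigma>0$ the following holds for all sufficiently small $\lambda$. The function $f$ is $C^k$ on $(\T^2\setminus\{0\})\times I$, and
\[
|\pa_t^i\na^nf|\le C|x|^{a-n-\sigma},\qquad i+n\le k,
\]
where $C$ may depend on $\lambda,k,\sigma$ but not on $d,\eta,\eps$. For a number $\kappa>0$, $f\in\kappa S^a$ means $f/\kappa\in S^a$.
\end{defi}

We shall perform finitely many operations in these classes and fix $\lambda$ afterwards. We have $S^aS^b\subset S^{a+b}$, $\na S^a\subset S^{a-1}$ and $\{S^a,S^b\}\subset S^{a+b-2}$. By Lemma \ref{euler}, $\psi_0\in S^2$, and near the origin $W_1\in S^2$, $W_2\in S^0$. Since $\tilde h=1$ near $0$,
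\begin{equation}\label{phi0}
\vp_0-h(2-t)\in S^2 .
\end{equation}
We have $\pa_1=-\frac12\{W_2,\cdot\}$, $\pa_2=\frac12\{W_1,\cdot\}$ and $\na=\na W_1\,\pa_1+\na W_2\,\pa_2$. Consequently, for functions of $(W,t)$, the bounds that define $S^a$ on $\Sigma_{1/4}$ can be replaced by
\begin{equation}\label{Wclass}
|\pa_t^i\pa_1^j\pa_2^nf|\le Cr^{a-2j-\sigma},\qquad i+j+n\le k .
\end{equation}
Here $\pa_t$ is taken at fixed $W$, and $r=|X_t^{-1}x|$ is comparable to $|x|$.

\subsection{Two linear equations}
\begin{lemma}\label{lineuler}
For each odd $Z\in S^0$ there is an odd $\psi\in S^2$ such that $\omega=\Delta\psi$ solves
\[
\pa_t\omega+\{\psi_0,\omega\}+\{\psi,\omega_0\}=Z,\qquad\omega(0)=0 .
\]
\end{lemma}

\begin{proof}
Let $q>4$ be large, and let $\lambda$ be so small that $Z$ and the finitely many derivatives we need obey the bounds of Definition \ref{class} with $\sigma<1/q$. If $\omega\in L^q$ is odd, then $\psi=\Delta^{-1}\omega$ is odd and $C^{1,1-2/q}$, with $\psi(0)=0$ and $\na\psi(0)=0$. Thus $\psi\in\cC^1_{2-2/q}$ and
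\[
|\{\psi,\omega_0\}|\le C|x|^{\lambda-2/q}\|\omega\|_{L^q}.
\]
The function $|x|^{\lambda-2/q}$ is in $L^q$. So the equation is a bounded perturbation of transport on the odd functions of $L^q$, and it has a unique solution there.

If $\psi\in\cC^{n+1}_{2-2/q}$, integration along $X_t$ gives $\omega\in\cC^n_{-2/q}$, and Schauder estimates give $\psi\in\cC^{n+2}_{2-2/q}$. This yields the spatial bounds. The equation then gives the same bounds for $\pa_t\omega$. In particular $\pa_t\omega\in L^{q/2}$, so $|\pa_t\psi|\le C|x|^{2-4/q}$, and Schauder estimates bound the derivatives of $\pa_t\psi$. Higher time derivatives follow in the same way. Since $q$ is arbitrary, $\psi\in S^2$.
\end{proof}

The next lemma solves the transport equation through the X-point. The key is to prescribe zero data on $\{W_1=0\}$, and not at $t=0$.

\begin{lemma}\label{transport}
Let $K_0\ge1$ be independent of $\lambda$. Let $H\in\delta S^0$ be odd and vanish for $|x|\le r_0=\delta^{K_0}$, and put $\cT_H=\pa_t+\{\chi_0+H,\cdot\}$. Let $0\le a<1$, $s<\frac14$, and let $Z\in S^{-a}$ be even and supported in $\Sigma_s$. For small $\delta$ there is an even $\vp\in S^{2-a}$, supported in $\Sigma_{s+C\sqrt\delta}$, with $\cT_H\vp=Z$ for $x\ne0$. If $H=0$, then $\vp$ is supported in $\Sigma_s$.
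\end{lemma}

\begin{proof}
By \eqref{jac} and \eqref{transl} the equation is
\begin{equation}\label{Weq}
\pa_1\vp+b_0\pa_t\vp+b_2\pa_2\vp=b_0Z,\qquad b_0=(1-2\pa_2H)^{-1},\quad b_2=2b_0\pa_1H .
\end{equation}
We regard $W_1$ as the evolution variable. Fix $k$ and take $\sigma+\lambda\le1/(4K_0)$ and $a+\sigma<1$. Let $\pa'$ denote any derivative in $(t,W_2)$ of order at most $k$. On the support of $H$ we have $r\ge r_0/C$, and always $|W_1|\le r^\mu$. So \eqref{Wclass} gives
\[
|\pa'(b_0-1)|\le C\delta r_0^{-\sigma},\qquad|\pa'b_2|\le\frac{C\delta r_0^{-\sigma-\lambda}}{|W_1|+r_0^\mu}.
\]
The integrals of the right hand sides in $W_1$ are at most $C\delta^{3/4}|\log\delta|\le C\sqrt\delta$. Consider the characteristics
\[
\frac{dt}{dW_1}=b_0,\qquad\frac{dW_2}{dW_1}=b_2 .
\]
By Gronwall's inequality, their flow between any two values of $W_1$ is within $C\sqrt\delta$, in $C^k$, of the flow of $\pa_1+\pa_t$. In particular, a characteristic which meets $\Sigma_s$ stays in $\Sigma_{s+C\sqrt\delta}$ and reaches $W_1=0$ at a time in $I$.

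We define $\vp$ by integrating $b_0Z$ along characteristics, starting from $W_1=0$. It has the stated support and parity. Since $|\pa'Z|\le Cr^{-a-\sigma}\le C|W_1|^{-(a+\sigma)/\mu}$, we may differentiate under the integral, also on the characteristics through $W=0$. We obtain
\[
|\pa'\vp|\le C|W_1|^{1-(a+\sigma)/\mu}\le Cr^{2-a-\sigma-\lambda}.
\]
Finally $b_0\in S^0$ and $b_2\in S^{-2}$, so \eqref{Weq} gives the remaining bounds in \eqref{Wclass} by induction on the number of $W_1$ derivatives.
\end{proof}

\subsection{The expansion}
We fix a smooth radial $\theta$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and write $\theta_s(x)=\theta(x/s)$. From now on
\[
a=\frac1{4p},\qquad r_0=\delta^{M/a}.
\]

\begin{prop}\label{app}
For each $N\in\mathbb N$ there exist an odd $\psi^*$ and an even $\vp^*$ such that $\psi^*=\psi_0$ for $|x|\le r_0$ and
\begin{gather}
\psi^*-\psi_0\in\delta S^2,\qquad\vp^*-\vp_0\in\delta S^{2-a},\label{close}\\
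\cI(\psi^*,\vp^*)\in m^NS^{-a},\qquad\cV(\psi^*,\vp^*)\in\delta^MS^{-2a}.\label{resid}
\end{gather}
\end{prop}

Note that the first residual is small in terms of $m$ alone. This is what allows $\eps$ to remain fixed.

\begin{proof}
\textbf{Step 1. Expansion in all the parameters.} Let $\tau=(d^2,\eta,\eps^2)$ and, with multi-indices $\nu$, let
\[
\tilde\psi=\sum_{|\nu|\le M}\tau^\nu\psi_\nu,\qquad\tilde\vp=\sum_{|\nu|\le M}\tau^\nu\vp_\nu .
\]
The terms with $\nu=0$ are those of Section \ref{lead}. For $\nu\ne0$, the coefficients of $\tau^\nu$ in \eqref{ops} vanish if
\begin{align*}
\pa_t\Delta\psi_\nu+\{\psi_0,\Delta\psi_\nu\}+\{\psi_\nu,\omega_0\}&=Z_\nu,\\
\cT_0\vp_\nu&=-\{\psi_\nu-\Delta\psi_\nu,\vp_0\}+Z'_\nu .
\end{align*}
Here $Z_\nu$ is a combination of terms $\{\psi_{\nu'},\Delta\psi_{\nu''}\}$ and $\{\vp_{\nu'},\Delta\vp_{\nu''}\}$, and $Z_\nu'$ is a combination of terms
\[
\{\psi_{\nu'}-\Delta\psi_{\nu'},\vp_{\nu''}\},\qquad\{\psi_{\nu'},\Delta\vp_{\nu''}\},\qquad\pa_t\Delta\vp_{\nu'},\qquad\Delta\vp_{\nu'},
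\]
always with $|\nu'|,|\nu''|<|\nu|$. We claim that we can solve with $\psi_\nu\in S^2$ odd and $\vp_\nu\in S^2$ even and supported in $\Sigma_0$. If this holds at lower orders, then by \eqref{phi0} $Z_\nu\in S^0$ is odd, and Lemma \ref{lineuler} gives $\psi_\nu$. The right hand side of the second equation is then even, in $S^0$, and supported in $\Sigma_0$. Lemma \ref{transport} with $H=0$ gives $\vp_\nu$. The terms left over in $\cI(\tilde\psi,\tilde\vp)$ and $\cV(\tilde\psi,\tilde\vp)$ have the same form, so both expressions are in $\delta^MS^0$.

\textbf{Step 2. Truncation of the correction to the flow.} We set
\[
\psi^*=\psi_0+(1-\theta_{r_0})(\tilde\psi-\psi_0).
\]
The replacement of $\tilde\psi$ by $\psi^*$ changes each residual by a function in $S^0$ supported in $|x|\le2r_0$. Such a function is in $r_0^aS^{-a}=\delta^MS^{-a}$. Hence $\cV(\psi^*,\tilde\vp)$ and $Z=\cI(\psi^*,\tilde\vp)$ belong to $\delta^MS^{-a}$, and $Z$ is even and supported in $\Sigma_0$. The function $H=(1-\Delta)(\psi^*-\psi_0)$ satisfies the assumptions of Lemma \ref{transport} with $K_0=M/a$, and $\cI(\psi^*,\cdot)=\cT_H-\cN_{\psi^*}$.

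\textbf{Step 3. Expansion in $m$ at fixed flow.} The operator $\cN_{\psi^*}$ maps $S^{2-a}$ into $mS^{-a}$ and preserves parity and supports. By Lemma \ref{transport} we can solve
\[
\cT_H\vp'_0=-Z,\qquad\cT_H\vp'_{n+1}=\cN_{\psi^*}\vp'_n,\qquad\vp'_n\in\delta^Mm^nS^{2-a},
\]
for the indices up to $N-1$. The supports stay in $\Sigma_{1/8}$ if $\delta$ is small. For $\vp^*=\tilde\vp+\sum_{n<N}\vp_n'$ we have
\[
\cI(\psi^*,\vp^*)=-\cN_{\psi^*}\vp'_{N-1}\in m^NS^{-a}.
\]
Since $\vp^*-\tilde\vp\in\delta^MS^{2-a}$, the bracket $\{\vp,\Delta\vp\}$ has changed by an element of $\delta^MS^{-2a}$. This proves \eqref{close} and \eqref{resid}.
\end{proof}

\section{Merger for the full system}\label{full}
We now remove the singularity at the origin and solve the induction equation exactly. We put
\[
K=p(M+22),\qquad\ell=m^K,\qquad\Lambda=\ell^{-2a}=\ell^{-1/(2p)},\qquad\wx=|x|+\ell .
\]
We apply Proposition \ref{app} with an integer $N\ge3K$. We then fix $\lambda$ so small that \eqref{phi0}, \eqref{close} and \eqref{resid} hold with $k=20$ and $\sigma=a/M$. This determines $\vp^{in}$, $\omega^{in}$ and $\delta_0$. Let
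\[
\hat\psi=(1-\theta_\ell)\psi^*,\qquad\hat\vp=(1-\theta_\ell)\vp^*+\theta_\ell\,h(2-t),\qquad G=\cI(\hat\psi,\hat\vp).
\]
We claim that, on $I'=[-\frac12,2]$,
\begin{gather}
|\pa_t^i\na^n\hat\psi|\le C\wx^{2-n},\qquad|\pa_t^i\na^n(\hat\vp-h(2-t))|\le C\Lambda\wx^{2-n},\qquad i+n\le15,\label{hat}\\
|\pa_t^i\na^nG|\le C\Lambda\ell^3\wx^{-3-n},\qquad i+n\le10,\label{G}\\
\|\cV(\hat\psi,\hat\vp)\|_{L^p}\le C\delta^M+C\Lambda^2\ell^{2/p},\label{V}\\
\|\hat\vp-\vp_0\|_{W^{2,p}}+\|\Delta\hat\psi-\omega_0\|_{L^p}\le C\delta.\label{near}
\end{gather}
The first bound in \eqref{hat} has no loss, by Lemma \ref{euler} and because $\delta|x|^{-\sigma}\le1$ for $|x|\ge r_0$. The second follows from \eqref{phi0} and \eqref{close}. For $|x|\le2\ell$, \eqref{G} and the contribution to \eqref{V} follow from \eqref{hat} and \eqref{ops}. For $|x|\ge2\ell$ they follow from \eqref{resid}, because $m^N\le\ell^3$ and $|x|^{-3a}\in L^p$. Finally, \eqref{near} follows from \eqref{close}, the cutoff contributing at most $C\Lambda\ell^{2/p}\le Cm$.

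For fixed parameters the functions $\hat\psi,\hat\vp$ are $C^{20}$. A sufficiently fine mollification in $(x,t)$ preserves their parities and, after doubling $C$, the bounds \eqref{hat}--\eqref{near}. So we may assume that they are smooth.

The residual $G$ is not small on $|x|\le2\ell$. It is absorbed by inertia or resistivity, at a cost which is a power of $m$ independent of $K$. This is the only place where $m>0$ is used.

\begin{lemma}\label{exact}
There is a smooth $e$ such that $\cI(\hat\psi,\hat\vp+e)=0$ for $t\in[0,2]$ and, for these times,
\begin{equation}\label{ebound}
\|e\|_{L^2}+\sum_{n=1}^3\big\|\wx^n\na^ne\big\|_{L^\infty}\le C\Lambda m^{-11}\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y_t$ be the flow of $\na^\perp\hat\psi$. It fixes the origin, and by \eqref{hat} it changes $\wx$ by a bounded factor and obeys $|\pa_t^i\na^nY_t^{\pm1}|\le C\wx^{1-n}$ for $n\ge1$, $i+n\le13$. Composition with $Y_t^{\pm1}$ therefore preserves bounds of the form \eqref{G} and \eqref{ebound}. It preserves brackets, and it turns $-\Delta$ into $\cL=-\na\cdot A\na$, where $A$ is symmetric and uniformly elliptic. With $\Omega=(\Delta\hat\psi)\circ Y_t$ we have
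\[
|\pa_t^i\na^nA|+|\pa_t^i\na^n\Omega|\le C\wx^{-n},\qquad i+n\le12 .
\]
Let $\zeta(t)$ be smooth, zero near $t=-\frac12$ and equal to $1$ for $t\ge0$. In the Lagrangian coordinates we solve
\begin{equation}\label{eeq}
\pa_te+\{e,\Omega\}+(d^2\pa_t+\eta)\cL e=-\zeta\,G\circ Y_t,\qquad e(-\tfrac12)=0 .
\end{equation}
For $d>0$ this is a linear ordinary differential equation for $(1+d^2\cL)e$ in each Sobolev space. For $d=0$ it is a linear parabolic equation. In both cases there is a smooth solution, which vanishes near $t=-\frac12$. We write $e_i=\pa_t^ie$.

\textbf{Step 1. Time derivatives.} Differentiating $i\le5$ times gives
\[
\pa_te_i+\{e_i,\Omega\}+d^2\big(\cL\pa_te_i+(i+1)(\pa_t\cL)e_i\big)+\eta\cL e_i=Z_i .
\]
Brackets are divergences, so $\|\{f,\pa_t^j\Omega\}\|_{H^{-1}}\le C\|\na f\|_{L^2}$. Also $L^s\subset H^{-1}$ for the exponent $s>1$ defined by $2/s=2-1/K$. By \eqref{G}, the $L^s$ norms of the source in \eqref{eeq} and of its time derivatives are at most $C\Lambda\ell^{2/s}=C\Lambda m^{-1}\ell^2$. Thus
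\[
\|Z_i\|_{H^{-1}}\le C\sum_{j<i}\|e_j\|_{H^1}+C\Lambda m^{-1}\ell^2 .
\]
We multiply by $e_i$ and integrate. The term $\int e_i\{e_i,\Omega\}$ vanishes, so the large gradient of $\Omega$ does not appear:
\[
\frac12\frac d{dt}\int\big(e_i^2+d^2A\na e_i\cdot\na e_i\big)+\eta\int A\na e_i\cdot\na e_i\le Cd^2\|\na e_i\|_{L^2}^2+\|Z_i\|_{H^{-1}}\|e_i\|_{H^1}.
\]
Gronwall's inequality gives $m\|e_i\|_{L^2_tH^1}^2\le C\|Z_i\|_{L^2_tH^{-1}}\|e_i\|_{L^2_tH^1}$. By induction,
\begin{equation}\label{tder}
\|e_i\|_{L^2_tH^1}\le C\Lambda m^{-i-2}\ell^2,\qquad i\le5 .
\end{equation}

\textbf{Step 2. Space derivatives.} With $\|\cdot\|$ the norm of $L^2(I'\times\T^2)$, let
\[
E(n,i)=\sum_{j\le i}\Big(\|e_j\|+\sum_{l=1}^n\big\|\wx^{l-1}\na^le_j\big\|\Big).
\]
We view \eqref{eeq} as an equation for $\cL e$. On functions vanishing near $t=-\frac12$, the inverse of $d^2\pa_t+\eta$ has norm at most $\min\{3d^{-2},\eta^{-1}\}\le C/m$ in $L^2(I')$. It acts at each $x$ separately and commutes with derivatives. Let $n\geq1$ and $n+i\le5$. The bounds on $\Omega$, together with \eqref{G} and $\|\ell^3\wx^{-2}\|\le C\ell^2$, yield
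\[
\sum_{j\le i}\sum_{l=0}^{n-1}\big\|\wx^{l+1}\na^l\pa_t^j(\cL e)\big\|\le Cm^{-1}\big(E(n,i+1)+\Lambda\ell^2\big).
\]
We cover $\T^2$, with bounded overlap, by discs whose radii are small multiples of $\wx$ at their centers. After rescaling, the coefficients of $\cL$ are uniformly smooth on each disc. We apply interior elliptic estimates to $e_j$ minus its mean on the disc, and sum. The difference $\cL e_j-\pa_t^j(\cL e)$ involves only $e_{j'}$ with $j'<j$, so induction on $j$ gives
\[
E(n+1,i)\le Cm^{-1}\big(E(n,i+1)+\Lambda\ell^2\big).
\]
By \eqref{tder}, $E(1,5)\le C\Lambda m^{-7}\ell^2$. Four iterations give $E(5,1)\le C\Lambda m^{-11}\ell^2$. The embedding $H^1\subset L^\infty$ in time and the rescaled embedding $H^2\subset L^\infty$ on each disc give $|\na^ne|\le C\wx^{-n}E(5,1)$ for $n=1,2,3$. This proves \eqref{ebound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\psi=\hat\psi$, $\vp=\hat\vp+e$, $\phi=\eps\vp$ and $g=\cV(\psi,\vp)$. These functions are smooth and solve \eqref{sys} on $[0,2]$. By \eqref{hat} and \eqref{ebound},
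\[
\big|\{\vp,\Delta\vp\}-\{\hat\vp,\Delta\hat\vp\}\big|\le C\Lambda^2m^{-22}\ell^2\wx^{-2}.
\]
The $L^p$ norm of the right hand side is at most
\[
C\Lambda^2m^{-22}\ell^{2/p}=Cm^{-22}\ell^{1/p}=Cm^M .
\]
With \eqref{V}, this gives $\|g\|_{L^p}\le C\delta^M$. It also bounds $\{\vp,\Delta\vp\}$ in $L^p$, because $\{\vp^*,\Delta\vp^*\}\in S^{-2a}$. Next, \eqref{ebound} gives $\|e\|_{W^{2,p}}\le C\Lambda m^{-11}\ell^{2/p}\le Cm$, so that by \eqref{near}
\begin{equation}\label{final}
\|\vp(t)-\vp_0(t)\|_{W^{2,p}}+\|\omega(t)-\omega_0(t)\|_{L^p}\le C\delta .
\end{equation}
At $t=0$ this is \eqref{data}. The remaining bounds in \eqref{bounds} follow from \eqref{hat}, \eqref{final} and \eqref{phi0}. Finally, \eqref{flux} follows from \eqref{final}, \eqref{Rprop} and Lemma \ref{merge}.
\end{proof}

\section{Conservation of flux}\label{cons}
We show that two features of Theorem \ref{main} are necessary for solutions with H\"older continuous fields: the Hall effect, and the roughness of the vorticity. The proof uses the commutator of \cite{cet}. It is in the spirit of the conditions for flux conservation in \cite{ea}.

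\begin{thm}\label{rigid}
Consider a smooth solution of \eqref{sys} on $\T^2\times[0,T]$, with arbitrary $g$ and with $0\le d,\eta,\rho\le1$. Let $\alpha,\alpha'\in(0,1)$.
\begin{enumerate}
\item If $\|u\|_{C^\alpha}+\|B\|_{C^\alpha}+d\|J\|_{L^2}+\rho\|\omega\|_{L^2}\le L$ on $[0,T]$, then
\[
|\cR(\phi(t))-\cR(\phi(0))|\le C(d+\rho+\eta)^{\alpha/(1+\alpha)}.
\]
\item If $\rho=1$, $\gamma=\alpha+\alpha'-1>0$ and $\|B\|_{C^\alpha}+\|\omega\|_{C^{\alpha'}}\le L$ on $[0,T]$, then
\[
|\cR(\phi(t))-\cR(\phi(0))|\le Cm^{\gamma/(\gamma+3)}.
\]
\end{enumerate}
The constants depend only on $L$, $T$ and the exponents.
\end{thm}

The solutions of Theorem \ref{main} satisfy the bound assumed in (1), with $\alpha=1-2/p$. The leading order solution has $\na\vp_0\in C^{1-\lambda}$ and $\omega_0\in C^\lambda$, so it lies exactly at the threshold $\gamma=0$ in (2).

\begin{proof}
Let $f_s$ denote the convolution of $f$ with a radial mollifier of scale $s\le2$. Suppose that $\pa_tF_s+v\cdot\na F_s=Z$ for a smooth vector field $v$. Composing with the flow of $v$ and using \eqref{Rprop},
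\begin{equation}\label{Rest}
|\cR(\phi(t))-\cR(\phi(0))|\le2T\sup|Z|+4\sup|F_s-\phi| .
\end{equation}
In both cases $|F_s-\phi|\le C(s^{1+\alpha}+d^2s^{-1})$.

In case (1) we take $v=u_s$. Then
\[
Z=\big(u_s\cdot\na\phi_s-(u\cdot\na\phi)_s\big)+d^2\big(u_s\cdot\na J_s-\na\cdot(uJ)_s\big)-\rho^2\na\cdot(B\omega)_s-\eta J_s .
\]
The first term is $O(s^{2\alpha})$. Since $|\na f_s|\le Cs^{-2}\|f\|_{L^2}$ and $|J_s|\le Cs^{-1}$, the others are $O((d+\rho+\eta)s^{-2})$. We choose $s^{2+2\alpha}=d+\rho+\eta$ in \eqref{Rest}, or let $s\to0$ if this sum vanishes.

In case (2) we take $v=\na^\perp\chi_s$, where $\chi=\psi-\omega$. Then
\[
Z=\na\cdot\big((\chi B)_s-\chi_sB_s\big)+d^2\big(\{\chi_s,J_s\}-\na\cdot(uJ)_s\big)-\eta J_s .
\]
The first term is $O(s^\gamma)$. Since $u$ is bounded in $C^1$ and $J=-\na^\perp\cdot B$, the others are $O(ms^{-3})$. We choose $s^{\gamma+3}=m$, or let $s\to0$ if $m=0$.
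\end{proof}

\section{An unforced example}\label{example}
In an open geometry the force can be dispensed with, and the field need not be weak. The price is that $B$ grows linearly in one direction. We use a one-dimensional perturbation of a background with X-points, an ansatz of the type used in \cite{crh,cw}.

\begin{prop}
Let $\rho=1$, $\eta=0$, $g=0$, $0<d\le1$ and $T>0$. There is a smooth solution of \eqref{sys} on $(\R/2\pi\mathbb Z)\times\R$ of the form
\[
\phi=x_2\sin x_1+\xi(x_1,t),\qquad\psi=\psi(x_1,t),\qquad\xi(x_1,0)=0,
\]
such that $\|\xi-t\cos x_1\|_{H^2}\le d$ and $\|\psi\|_{H^2}\le C$ on $[0,T]$, where $C$ is an absolute constant.
\end{prop}

The function $\phi$ has exactly two critical points, which are saddles on the lines $x_1=0$ and $x_1=\pi$. At $t=0$ a magnetic line joins them. At time $t$ the flux passing between them is $\xi(0,t)-\xi(\pi,t)=2t+O(d)$.

\begin{proof}
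Primes denote $x_1$ derivatives, and we take $\psi$ of mean zero. With $\Xi=\xi-d^2\xi''$, the system reduces exactly to the linear equations
\[
\pa_t\Xi+\sin x_1\,\big((1+d^2)\psi-\psi''\big)'=0,\qquad\pa_t\omega+\sin x_1\,(\xi'''+\xi')=0 .
\]
One weak solution is $\xi=t\cos x_1$, $\psi=\psi^\sharp$, where $\psi^\sharp$ is independent of time and
\[
(1+d^2)\psi^\sharp-(\psi^\sharp)''=-(1+d^2)\log|2\sin x_1| .
\]
It is bounded in $H^2$ uniformly in $d$. In terms of $\sigma_\pm=\Xi\pm d\omega$ the equations are
\[
\pa_t\sigma_\pm\mp d^{-1}\sin x_1\,\sigma_\pm'+(1+d^2)\sin x_1\,(\psi'\pm d^{-1}\xi')=0 .
\]
For fixed $d$ this is a bounded perturbation of transport by smooth fields, so it is well posed in $H^n$ for each $n\ge0$. We take $\xi(0)=0$ and a smooth $\psi(0)$ sufficiently close to $\psi^\sharp$ in $H^2$. Continuous dependence of $\sigma_\pm$ in $L^2$ gives the result.
\end{proof}

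\end{document}
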